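\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\title{A Short Proof of the $11/8$ Lower Bound\\ for the Max Entropy Algorithm for TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The max entropy algorithm was the first to beat the factor $\frac32$ for the metric TSP, which made it a natural candidate for proving the four-thirds conjecture. Jin, Klein, and Williamson showed that its approximation ratio is at least $1.375$, already on graph TSP. We give a short proof of their theorem. We cut their donut-shaped instance open and rejoin the ends by a path of sublinear length. One explicit matching is then optimal with high probability, by a counting argument, and the analysis of shortcutting reduces to a table with four rows.
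\end{abstract}

\section{Introduction}

An instance of the metric traveling salesman problem (TSP) is a complete graph $(V,E)$ on $n$ vertices, with symmetric costs $c_e\ge0$ that satisfy the triangle inequality. The task is to find a Hamiltonian cycle of minimum cost, and we write $\OPT$ for this cost. In \emph{graph TSP}, the costs are the distances in a connected unweighted graph $G$ on $V$.

The classical $\frac32$-approximation of Christofides \cite{Chr76} and Serdyukov \cite{Ser78} takes a cheapest spanning tree, adds a cheapest perfect matching on its odd-degree vertices, and shortcuts an Eulerian tour of the result. The \emph{max entropy algorithm}, which originates in work of Asadpour et al.\ \cite{AGMOS17} and of Oveis Gharan, Saberi, and Singh \cite{OSS11}, uses a random tree instead. Its edge probabilities come from the \emph{Subtour LP} \cite{DFJ54}:
\begin{equation}\label{LP}
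\begin{aligned}
\min\quad & \sum_{e\in E}c_ex_e\\
\text{s.t.}\quad & x(\delta(v))=2 && \text{for all } v\in V,\\
& x(\delta(S))\ge2 && \text{for all } \emptyset\ne S\subsetneq V,\\
& 0\le x_e\le1 && \text{for all } e\in E.
\end{aligned}
\end{equation}
Here $\delta(S)$ denotes the edges leaving $S$. For a set or multiset $F$ of edges, $x(F)$ and $c(F)$ denote the sums of $x_e$ and $c_e$ over $F$.

The four-thirds conjecture asserts that \eqref{LP} has integrality gap $\frac43$. Karlin, Klein, and Oveis Gharan proved that the max entropy algorithm achieves a ratio slightly below $\frac32$, first against $\OPT$ \cite{KKO24} and then against the LP value \cite{KKO22}. One could hope that its true ratio is $\frac43$. Jin, Klein, and Williamson \cite{JKW23} ruled this out with the following theorem, which we reprove here.

\begin{theorem}\label{thm:main}
On an infinite family of graph TSP instances, the tour returned by the max entropy algorithm has expected cost at least $\left(\frac{11}{8}-o(1)\right)\OPT$.
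\end{theorem}

The statement has the same meaning as in \cite{JKW23}. The algorithm is the version of \cite{KKO24} with exact marginals, recalled in Section~\ref{sec:alg}. Its description leaves open which optimal extreme point, which edge of LP value 1, which minimum-cost matching, and which Eulerian tour are used, and the theorem concerns an unfavorable way of making these choices. As in \cite{JKW23}, the bound on the cost before shortcutting does not depend on the last two.

The proof in \cite{JKW23} works on a circular ladder adapted from the $k$-donuts of Boyd and Seb\H{o} \cite{BS21}. There are two ways to match consecutive odd vertices around the circle, and an exchange argument with a potential function shows that one of them is optimal. Either may be the cheaper one, so each needs its own bad Eulerian tour. The matching called $M_2$ there stays inside disjoint blocks of four vertices and is easy to handle. The other, $M_1$, joins neighboring blocks and accounts for the longest part of the proof. It requires twelve configurations, a traversal rule that remembers earlier choices, and a further case analysis of the shortcuts.

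Our main observation is that a small change to the instance removes $M_1$ from consideration. The costs of the two matchings typically differ by only $O(\sqrt k)$. We therefore cut the donut between two blocks and reconnect it by a path of length about $k^{2/3}$ (see Figure~\ref{fig:ladder}). The path has a negligible effect on $\OPT$, but $M_1$ must pay for all of it, while $M_2$ avoids it. Two other steps also become shorter. A direct count of edges replaces the exchange argument. And we identify the tree distribution from the fact that the uniform distribution maximizes entropy, so no factorization lemma for max entropy distributions is needed.

Several ingredients are taken from \cite{JKW23}: the LP solution (ours is theirs with one edge subdivided) and the argument that it is extreme, the description of the odd vertices in Claim~\ref{claim:odd}, the matching $M_2$, and the idea of traversing its edges as early as possible. The cut parity used in Claim~\ref{claim:matching} is standard in the theory of $T$-joins \cite{EJ73}. We include proofs of all of these.

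For context, Cornu\'ejols and Nemhauser \cite{CN78} showed that $\frac32$ is tight for the Christofides--Serdyukov algorithm, whereas the exact ratio of max entropy is unknown. On half-integral cycle cut instances, a class containing the donuts, Jin, Klein, and Williamson have shown that max entropy achieves $\frac{10}{7}$ \cite{JKW26} and that a different algorithm achieves $\frac43$ \cite{JKW25}.

\section{Ladders with a Handle}

Fix an integer $k\ge2$ and let $L=\lceil k^{2/3}\rceil$. Our costs are the distances in the following graph $G$, which has $n=4k+L+1$ vertices.

\begin{defn}[Ladder with a Handle]
The graph $G$ consists of two paths $u_1\cdots u_{2k}$ and $v_1\cdots v_{2k}$ (the \emph{rails}), the edges $u_iv_i$ for $1\le i\le 2k$ (the \emph{rungs}), a path $w_0\cdots w_L$ (the \emph{handle}), and the four edges $w_0u_1$, $w_0v_1$, $u_{2k}w_L$, $v_{2k}w_L$.
\end{defn}

We call $\{u_i,v_i\}$ \emph{column $i$}. For odd $i$, columns $i$ and $i+1$ together form \emph{block $i$}. For $0<i<2k$, put
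\[
R_i=\{u_iu_{i+1},\,v_iv_{i+1}\}
\qquad\text{and}\qquad
S_i=\{w_0,u_1,v_1,\dots,u_i,v_i\}.
\]
The edges of $G$ leaving $S_i$ are $w_0w_1$ and the two edges of $R_i$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \i in {1,...,6} {
  \node[dot,label=above:$u_{\i}$] (u\i) at (1.4*\i,1.2) {};
  \node[dot,label=below:$v_{\i}$] (v\i) at (1.4*\i,0) {};
  \draw[dashed] (u\i) -- (v\i);
}
\foreach \i/\j in {1/2,3/4,5/6} {
  \draw[thick] (u\i) -- (u\j);
  \draw[thick] (v\i) -- (v\j);
  \node at (1.4*\i+0.7,0.6) {\scriptsize block $\i$};
}
\foreach \i/\j in {2/3,4/5} {
  \draw[dashed] (u\i) -- (u\j);
  \draw[dashed] (v\i) -- (v\j);
}
\node[dot,label=left:$w_0$] (w0) at (0,0.6) {};
\node[dot,label=left:$w_1$] (w1) at (0,-1) {};
\node[dot,label=right:$w_2$] (w2) at (9.8,-1) {};
\node[dot,label=right:$w_3$] (w3) at (9.8,0.6) {};
\draw[dashed] (u1) -- (w0) -- (v1);
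\draw[dashed] (u6) -- (w3) -- (v6);
\draw[thick] (w0) -- node[right] {$e^+$} (w1) -- (w2) -- (w3);
\end{tikzpicture}
\caption{The graph $G$ for $k=L=3$. The LP solution is $1$ on solid edges and $\frac12$ on dashed edges.}
\label{fig:ladder}
\end{figure}

\begin{defn}[LP Solution]
Define disjoint pairs of edges $P_0,\dots,P_{2k}$ by $P_0=\{w_0u_1,w_0v_1\}$, $P_{2k}=\{u_{2k}w_L,v_{2k}w_L\}$, and, for $0<i<2k$,
\[
P_i=\begin{cases}\{u_iv_i,\,u_{i+1}v_{i+1}\} & \text{if $i$ is odd,}\\ R_i & \text{if $i$ is even.}\end{cases}
\]
Let $x_e=\frac12$ on these pairs, $x_e=1$ on the remaining edges of $G$, and $x_e=0$ elsewhere.
\end{defn}

Thus the \emph{1-edges} are the handle edges and the edges of $R_i$ for odd $i$. Each vertex of column $i$ lies on exactly three edges of $G$: a 1-edge, an edge of $P_{i-1}$, and an edge of $P_i$.

\begin{prop}\label{prop:lp}
The point $x$ is an optimal extreme point of \eqref{LP}, and its cost is $\OPT=n$.
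\end{prop}

The short verification is in Appendix~\ref{sec:appendix}.

\subsection{The Max Entropy Algorithm on the Ladder}\label{sec:alg}

Given an optimal extreme point $x$, the algorithm sets aside an edge $e^+$ with $x_{e^+}=1$. It considers the distributions on spanning trees that avoid $e^+$ and contain every other edge $e$ with probability $x_e$, and it samples from the one of largest entropy. Adding $e^+$ to the sample gives a \emph{1-tree} $T$. The algorithm then takes a minimum-cost perfect matching $M$ on the odd-degree vertices of $T$, and an Eulerian tour of the multigraph $T\uplus M$. It \emph{shortcuts} this tour, returning the cycle that lists the vertices in order of first appearance.

We take $e^+=w_0w_1$. Lemma~\ref{lem:entropy} in the appendix shows that $T$ is then distributed as in Algorithm~\ref{alg}.

\begin{algorithm}[htb]
\caption{Sampling the 1-tree on the ladder}\label{alg}
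\begin{algorithmic}[1]
\State Put every 1-edge, including $e^+$, into $T$.
\State For $i=0,\dots,2k$, independently add to $T$ a uniformly random edge of $P_i$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} selects each edge $e$ with probability $x_e$. Moreover, $T-e^+$ is always a spanning tree. Indeed, each block is spanned by its two 1-edges and one rung, and the edges chosen from $P_0,P_2,\dots,P_{2k}$ link $w_0$, the blocks, and the path $w_1\cdots w_L$ in a row. In particular, $c(T)=n$.

\begin{claim}\label{claim:odd}
The odd-degree vertices of $T$ are $o_1,\dots,o_{2k}$, where $o_i$ lies in column $i$. The $o_i$ are independent, and each is uniform in its column.
\end{claim}

\begin{proof}
Every handle vertex has degree 2 in $T$. Now consider $\deg_T(u_i)+\deg_T(v_i)$. The 1-edges contribute 2. Of the pairs $P_{i-1}$ and $P_i$, the one with even index contributes 1, and the other contributes 0 or 2. The sum is odd, so exactly one of $u_i,v_i$ has odd degree.

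The choices from $P_0,\dots,P_{i-1}$ determine $o_1,\dots,o_{i-1}$. Once they are fixed, the two possible choices from $P_i$ give $\deg_T(u_i)$ opposite parities. Hence $o_i$ is uniform given $o_1,\dots,o_{i-1}$.
\end{proof}

\section{Analyzing the Matching}\label{sec:matching}

We show that it is almost always optimal to match the two odd vertices in each block, that is, to use
\[
M^*=\{o_1o_2,\ o_3o_4,\ \dots,\ o_{2k-1}o_{2k}\}.
\]
Call an index $0<i<2k$ \emph{straight} if $o_i$ and $o_{i+1}$ are on the same rail. The edge $o_io_{i+1}$ costs 1 if $i$ is straight and 2 otherwise. Let $X$ be the number of odd straight indices, and $Y$ the number of even ones. Then
\[
c(M^*)=2k-X.
\]
We say that $T$ is \emph{typical} if $Y-X<L$.

\begin{claim}\label{claim:matching}
If $T$ is typical, then $M^*$ is a minimum-cost perfect matching on $o_1,\dots,o_{2k}$.
\end{claim}

\begin{proof}
Take any perfect matching $M$ on these vertices and replace its $k$ edges by shortest paths in $G$. Then $c(M)$ is the number of edges on these paths, counted with multiplicity. Each path contains all of the handle or none of it. Let $h$ be the number that contain it, and let
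\[
I=\{\,i : 0<i<2k,\ i-h \text{ is odd}\,\},\qquad F=\bigcup_{i\in I}R_i .
\]
We count three disjoint kinds of edges.
\begin{enumerate}
\item \emph{Handle edges} are used $hL$ times.
\item \emph{Edges of $F$} are used at least $|I|$ times. Indeed, $S_i$ contains exactly $i$ path endpoints, so the total number of times the paths cross $\delta(S_i)$ has the parity of $i$. Exactly $h$ of these crossings use $w_0w_1$. For $i\in I$, an odd number therefore use $R_i$.
\item \emph{The remaining edges} are used at least $k-s$ times, where $s$ is the number of straight indices in $I$. Indeed, the edges of $F$ share no vertices with each other or with the handle. So a path that uses none of the remaining edges is a single edge $o_io_{i+1}$ of $F$, and there are at most $s$ such paths.
\end{enumerate}
Altogether, $c(M)\ge hL+|I|+k-s$. If $h$ is even, then $|I|=k$ and $s=X$, so $c(M)\ge2k-X$. If $h$ is odd, then $|I|=k-1$ and $s=Y$, so $c(M)\ge L+2k-1-Y\ge 2k-X$ because $T$ is typical.
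\end{proof}

\begin{lemma}\label{lem:cost}
Let $Z=c(M^*)$ if $T$ is typical, and $Z=0$ otherwise. Then $\E{Z}\ge\frac32k-k^{2/3}$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:odd}, index $i$ is straight with probability $\frac12$ whatever $o_1,\dots,o_i$ are. So the $k$ odd and $k-1$ even indices are straight independently, each with probability $\frac12$. It follows that $\E{c(M^*)}=\frac32k$ and that
\[
\E{(Y-X)^2}=\operatorname{Var}(Y-X)+\E{Y-X}^2=\frac{2k-1}{4}+\frac14=\frac k2 .
\]
By Markov's inequality, $T$ fails to be typical with probability at most $k/(2L^2)$. Since $c(M^*)\le2k$ always,
\[
\E{Z}\ge\frac32k-2k\cdot\frac{k}{2L^2}\ge\frac32k-k^{2/3}.\qedhere
\]
\end{proof}

By Claim~\ref{claim:matching}, every minimum-cost matching $M$ satisfies $Z\le c(M)\le c(M^*)$. Since $c(T)=\OPT=4k+o(k)$, we conclude that $\E{c(T\uplus M)}/\OPT\to\frac{11}{8}$, however ties between matchings are broken.

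\section{Shortcutting}\label{sec:shortcut}

It remains to find an Eulerian tour on which shortcutting saves almost nothing. As $M^*$ stays inside the blocks, we can build the tour one block at a time.

\begin{lemma}\label{lem:shortcut}
For every $T$, some Eulerian tour of $T\uplus M^*$ shortcuts to a Hamiltonian cycle of cost at least $n+c(M^*)-1$.
\end{lemma}

\begin{proof}
Fix a block $i$. Its \emph{entry} $a$ is the vertex of column $i$ on the edge chosen from $P_{i-1}$. Let $a'$ be the other vertex of column $i$, and name the vertices $b,b'$ of column $i+1$ so that the 1-edges of the block are $ab$ and $a'b'$. The \emph{exit edge}, chosen from $P_{i+1}$, joins $b$ or $b'$ to a vertex $z$. This $z$ is the entry of the next block, or $w_L$ if block $i$ is the last.

The chosen rung and the exit edge determine the two odd vertices of the block, and hence its edge of $M^*$. In each of the four cases, the table gives a trail from $a$ to $z$ that uses these three edges and the two 1-edges exactly once each. The one repeated visit is in parentheses.
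\[
\begin{array}{cccl}
\toprule
\text{rung} & \text{exit edge} & \text{edge of }M^* & \text{trail}\\
\midrule
aa' & bz  & ab'  & a,\ b',\ a',\ (a),\ b,\ z\\
aa' & b'z & ab   & a,\ b,\ (a),\ a',\ b',\ z\\
bb' & bz  & a'b  & a,\ b,\ a',\ b',\ (b),\ z\\
bb' & b'z & a'b' & a,\ b,\ b',\ a',\ (b'),\ z\\
\bottomrule
\end{array}
\]
Start at $w_0$, step to the entry of the first block, follow these trails to $w_L$, and return along the handle. This is an Eulerian tour of $T\uplus M^*$, and its cost is $n+c(M^*)$.

Shortcutting deletes exactly the visits in parentheses. In every row, the deletion replaces a path $p,q,r$ of $G$, on three distinct vertices, by the edge $pr$. This saves 1 if $pqr$ is a triangle of $G$, and nothing otherwise. The rails and rungs form a bipartite graph, so such a triangle must contain a handle vertex, and only the last trail contains one. The total saving is therefore at most 1.
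\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
When $T$ is typical, let the algorithm use $M^*$, as Claim~\ref{claim:matching} permits, together with the Eulerian tour of Lemma~\ref{lem:shortcut}. Otherwise let it choose arbitrarily; any tour costs at least $n$. In both cases the output $H$ satisfies $c(H)\ge n+Z-1$. By Proposition~\ref{prop:lp} and Lemma~\ref{lem:cost},
\[
\frac{\E{c(H)}}{\OPT}\ \ge\ 1+\frac{\frac32k-k^{2/3}-1}{4k+\lceil k^{2/3}\rceil+1}\ =\ \frac{11}{8}-O(k^{-1/3}).\qedhere
\]
\end{proof}

\section{Conclusion}

A handle of length $o(k)$ breaks the tie between the two matchings of the donut, and the bound of $\frac{11}{8}$ then follows from the easier one alone. We chose $L=\lceil k^{2/3}\rceil$ so that a second moment would suffice. With $L=\lceil\sqrt{k\ln k}\rceil$, Hoeffding's inequality gives $\Prob{Y-X\ge L}\le e^{-L^2/k}\le 1/k$, and the same proof yields the error term $O(\sqrt{\log k/k})$ that is implicit in \cite{JKW23}.

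Like the original proof, ours relies on an unfavorable Eulerian tour, and it does not address a variant of the algorithm that chooses this tour with care. It also leaves open the question, raised in \cite{JKW23,JKW26}, of whether some instance forces a ratio above $\frac{11}{8}$.

\begin{thebibliography}{AGM{\textsuperscript{+}}17}

\bibitem[AGM{\textsuperscript{+}}17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Operations Research} 65 (2017), 1043--1061.

\bibitem[BS21]{BS21}
S.~Boyd and A.~Seb\H{o}.
The salesman's improved tours for fundamental classes.
\emph{Mathematical Programming} 186 (2021), 289--307.

\bibitem[Chr76]{Chr76}
N.~Christofides.
Worst case analysis of a new heuristic for the traveling salesman problem.
Report 388, Graduate School of Industrial Administration, Carnegie-Mellon University, 1976.

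\bibitem[CN78]{CN78}
G.~Cornu\'ejols and G.~L. Nemhauser.
Tight bounds for Christofides' traveling salesman heuristic.
\emph{Mathematical Programming} 14 (1978), 116--121.

\bibitem[DFJ54]{DFJ54}
G.~Dantzig, R.~Fulkerson, and S.~Johnson.
Solution of a large-scale traveling-salesman problem.
\emph{Journal of the Operations Research Society of America} 2 (1954), 393--410.

\bibitem[EJ73]{EJ73}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Mathematical Programming} 5 (1973), 88--124.

\bibitem[JKW23]{JKW23}
B.~Jin, N.~Klein, and D.~P. Williamson.
A lower bound for the max entropy algorithm for TSP.
arXiv:2311.01950, 2023.

\bibitem[JKW25]{JKW25}
B.~Jin, N.~Klein, and D.~P. Williamson.
A 4/3-approximation algorithm for half-integral cycle cut instances of the TSP.
\emph{Mathematical Programming} 210 (2025), 511--538.

\bibitem[JKW26]{JKW26}
B.~Jin, N.~Klein, and D.~P. Williamson.
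Maximum entropy is a 10/7-approximation algorithm for the TSP on half-integral cycle cut instances.
arXiv:2607.01536, 2026.

\bibitem[KKO22]{KKO22}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan.
A (slightly) improved bound on the integrality gap of the subtour LP for TSP.
In \emph{Proceedings of FOCS 2022}, 832--843.

\bibitem[KKO24]{KKO24}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan.
A (slightly) improved approximation algorithm for metric TSP.
\emph{Operations Research} 72 (2024), 2543--2594. Preliminary version in STOC 2021.

\bibitem[OSS11]{OSS11}
S.~Oveis Gharan, A.~Saberi, and M.~Singh.
A randomized rounding approach to the traveling salesman problem.
In \emph{Proceedings of FOCS 2011}, 550--559.

\bibitem[Ser78]{Ser78}
A.~Serdyukov.
On some extremal walks in graphs.
\emph{Upravlyaemye Sistemy} 17 (1978), 76--79.

\end{thebibliography}

\appendix
\section{The LP Solution and Its Max Entropy Distribution}\label{sec:appendix}

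Both proofs below use the observation from Section~\ref{sec:alg} that Algorithm~\ref{alg} has marginals $x$ and that $T-e^+$ is always a spanning tree.

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
\emph{Feasibility.} The degree constraints and the bounds hold by construction. To check a cut $\delta(S)$, we may assume $w_0\notin S$. Then the set $E(S)$ of edges inside $S$ does not contain $e^+$, so $x(E(S))=\E{|T\cap E(S)|}\le|S|-1$. Hence $x(\delta(S))=2|S|-2x(E(S))\ge2$.

\emph{Optimality.} Every feasible point has total weight $n$ and every edge costs at least 1. So $x$, which is supported on edges of cost 1, is optimal with cost $n$. The zigzag $w_0,u_1,v_1,v_2,u_2,\dots,v_{2k},u_{2k},w_L$ and the handle form a Hamiltonian cycle of $G$, so $\OPT=n$.

\emph{Extremality.} Suppose that $x+y$ and $x-y$ are both feasible. Then $y$ is supported on the edges with $x_e=\frac12$. These form vertex-disjoint cycles: two triangles, and a square on columns $i$ and $i+1$ for each even $i$ with $0<i<2k$. By the degree constraints, $y$ takes opposite values on consecutive edges of each cycle. So $y$ vanishes on the triangles, and in each square it takes the same value on both edges of $R_i$. Since $x(\delta(S_i))=2$ for such $i$, we have $y(R_i)=y(\delta(S_i))=0$. Thus $y=0$.
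\end{proof}

\begin{lemma}\label{lem:entropy}
Given $x$ and $e^+=w_0w_1$, the 1-tree of the max entropy algorithm is distributed as in Algorithm~\ref{alg}.
\end{lemma}

\begin{proof}
Consider any distribution on spanning trees avoiding $e^+$ with marginals $x_e$ for $e\ne e^+$. Each tree in its support lies in $G-e^+$ and contains all the other 1-edges. For even $i$ it contains at least one edge of $P_i$, since $P_i$ is a cut of $G-e^+$. For odd $i$ it contains at most one, since $P_i\cup R_i$ is a cycle. In both cases the expected number is $x(P_i)=1$, so the number is always exactly one.

The distribution is therefore supported on the $2^{2k+1}$ trees $T-e^+$ that Algorithm~\ref{alg} can produce. On a finite set, the uniform distribution is the unique one of maximum entropy. Algorithm~\ref{alg} samples uniformly from these trees and has the required marginals, which proves the lemma.
\end{proof}

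\end{document}
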